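\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\cont}{2^{\aleph_0}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Algebras with Countably Many Subdirect Powers]{Finite Algebras with Countably Many Countable Subdirect Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hickin and Plotkin, and McKenzie, proved that a finite group has only countably many countable subdirect powers exactly when it is abelian. The corresponding question was later answered for finite unary algebras and for finite commutative semigroups.

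We answer it for an arbitrary finite algebra $A$. There are fewer than continuum many such powers if and only if the quasivariety $\ISP(A)$ has finite representation type, in which case its countable members are amalgamated free products of algebras of bounded size. This happens if and only if the number of $n$-generated members of $\ISP(A)$ is bounded by a polynomial in $n$.

As an application we solve the problem, raised by Clayton and Ru\v{s}kuc, of finding the finite semigroups with this property. Some open problems close the paper.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite algebra of arbitrary signature, and let $\Q=\ISP(A)$ be the quasivariety that it generates. A \emph{subdirect power} of $A$ is a subalgebra of a power $A^I$ that projects onto every factor. As in \cite{RW}, we say that $A$ is of \emph{countable type} if it has only countably many countable subdirect powers, up to isomorphism. The algebras of countable type have been determined in three classes. Among finite groups they are the abelian ones, by Hickin and Plotkin \cite{HP} and McKenzie \cite{McK1}. Among finite unary algebras they are those whose operations are permutations or constants, by Ru\v{s}kuc and de Witt \cite{RW}. Among finite commutative semigroups they are the abelian groups and the null semigroups, by Clayton and Ru\v{s}kuc \cite{CR}. The last paper asks for the classification without commutativity, and records that no other classifications were known to its authors.

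Here we characterize all finite algebras of countable type (Theorem~\ref{main}). They are those for which $\Q$ has \emph{finite representation type}: every finite member of $\Q$ is a free product, amalgamated over a minimal retract, of copies of algebras from a fixed finite list. All countable members then decompose in the same way. Every other finite algebra has $\cont$ countable subdirect powers. We deduce that a finite semigroup is of countable type if and only if it is null, or is the direct product of a rectangular band and an abelian group (Theorem~\ref{semigroups}).

The same theorem settles a counting problem about finite algebras. We say that a class has \emph{polynomial growth} if the number of isomorphism types of its members with at most $n$ generators, its generative complexity in the sense of \cite{BI}, is bounded by a polynomial in $n$. We prove that $\Q$ has polynomial growth if and only if it has finite representation type.

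Both counting problems have well-known solutions for varieties. Hart, Starchenko and Valeriote \cite{HSV} proved that a variety with few countable models is the varietal product of an affine variety and a combinatorial one. Idziak, McKenzie and Valeriote \cite{IMV} described the locally finite varieties of polynomial growth by a decomposition of the same kind. These theorems do not answer our questions, since an algebra of countable type can generate a variety that is not even abelian (Example~\ref{example}). Our result is closer to the theorem of Auslander \cite{Au} and Ringel and Tachikawa \cite{RT} that every module over an Artin algebra of finite representation type is a direct sum of finitely generated modules.

The proof uses none of these structure theorems, but it borrows several classical ideas. The counting of homomorphisms is due to Lov\'asz \cite{Lo}, and the use of a lemma of P\'olya to obtain fibres of equal size is due to McKenzie \cite{McK2}. For Boolean powers and normal formulas in the counting of models, see \cite{BM,HP,Pa}. The iteration of polynomials is a basic device of tame congruence theory \cite{HM}. We use it to imitate Fitting's lemma and the exchange argument of the Krull--Schmidt--Azumaya theorem \cite{Az}.

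Section~\ref{s:pre} contains the definitions. In Section~\ref{s:malcev} we show that each of our counting hypotheses gives a Mal'cev homomorphism $A^3\to A$. In Section~\ref{s:irr} we use it to bound the number of irreducible free factors. Section~\ref{s:split} describes the countable algebras with a given finite retract, and in Section~\ref{s:all} we bound the minimal retracts and prove the main theorem. Section~\ref{s:app} treats semigroups and modules, and Section~\ref{s:prob} lists some problems.

\section{Preliminaries}\label{s:pre}

Throughout, $A$ is a finite algebra and $\Q=\ISP(A)$. Algebras are non-empty and are counted up to isomorphism, countable includes finite, and maps are composed from right to left.

We use the following standard facts (see \cite{BS}). The class $\Q$ is a locally finite quasivariety, and so is closed under direct limits. The homomorphisms from a member of $\Q$ to $A$ separate its points. The free algebra of $\Q$ on $x_1,\dots,x_n$ is the algebra $T_n$ of $n$-ary term operations of $A$. By \emph{compactness} we mean that a directed inverse system of non-empty finite sets has a non-empty limit.

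Let $F\in\Q$. An \emph{$F$-algebra} is an algebra $B\in\Q$ with a given homomorphism $F\to B$. An \emph{$F$-homomorphism} is one that commutes with the given maps, and $\Hom_F(B,C)$ denotes the set of these. The \emph{free product over $F$} of $F$-algebras $B_i$ is their coproduct in this category, so that
\[
\Hom_F\Bigl(\coprod\nolimits_F B_i,\,C\Bigr)=\prod\Hom_F(B_i,C).
\]
It is generated by the images of the $B_i$, and the empty free product is $F$. We write $B\amalg_F C$ when there are two factors, and $B\amalg C$ for the coproduct in $\Q$ without amalgamation. If $G$ is an $F$-algebra, the passage from $B$ to the $G$-algebra $B\amalg_F G$ preserves free products.

An $F$-algebra $B$ is \emph{split} if $\Hom_F(B,F)\neq\emptyset$. We then regard $F$ as a retract of $B$. A \emph{core} is a finite algebra whose endomorphisms are all automorphisms. The minimal retracts of a finite algebra are isomorphic cores, and we call any of them its core. Two finite algebras that map homomorphically to each other have isomorphic cores.

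\begin{df}\label{d:frt}
A class of finite $F$-algebras has \emph{finite type} if it has members $P_1,\dots,P_s$ such that every member is a free product over $F$ of finitely many copies of the $P_i$. For finite $F$, we say that $\Q$ has \emph{finite type over $F$} if the class of finite split $F$-algebras has finite type. We say that $\Q$ has \emph{finite representation type} if it contains only finitely many cores and has finite type over each of them.
\end{df}

It will be convenient to call $\Q$ \emph{sparse} if it has fewer than $\cont$ countable members or has polynomial growth.

We recall two known lemmas with their short proofs. The first is Lov\'asz's \cite{Lo}, and the second is P\'olya's (see \cite{McK2}).

\begin{lem}\label{lovasz}
Let $B$ and $B'$ be finite $F$-algebras. If $|\Hom_F(B,C)|=|\Hom_F(B',C)|$ for every finite $F$-algebra $C$, then $B\cong B'$ over $F$.
\end{lem}
\begin{proof}
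Sort the homomorphisms by their images. By induction on $|C|$, the numbers of surjective $F$-homomorphisms onto $C$ also agree. Hence each of $B$ and $B'$ maps onto the other.
\end{proof}

\begin{lem}\label{polya}
Let $a_1,\dots,a_r$ be positive integers. If only finitely many primes divide at least one of the sums $s_n=a_1^n+\dots+a_r^n$, $n\ge1$, then $a_1=\dots=a_r$.
\end{lem}
\begin{proof}
We may assume that $\gcd(a_1,\dots,a_r)=1$. Choose $k$ with $2^k>r$, and let $n\ge k$ be divisible by $p^{k-1}(p-1)$ for each of the primes $p$ in question. Modulo $p^k$, the sum $s_n$ is the number of $a_i$ prime to $p$, which lies between $1$ and $r$. So $p^k\nmid s_n$. Thus $s_n$ is bounded for these $n$, and every $a_i$ is $1$.
\end{proof}

\section{Mal'cev homomorphisms and uniformity}\label{s:malcev}

A \emph{Mal'cev homomorphism} of an algebra $C$ is a homomorphism $m\colon C^3\to C$ with $m(x,y,y)=x=m(y,y,x)$. It need not be a term operation. The goal of this section is to produce one for $A$, because of the following two consequences.

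\begin{lem}\label{tc}
Suppose that $A$ has a Mal'cev homomorphism. Let $p(x,y)$ and $q(x,y)$ be terms in tuples of variables $x$ and $y$, and let $a,b,c,d$ be tuples from $A$.
\begin{enumerate}
\item If $p(a,c)=p(b,c)$, then $p(a,d)=p(b,d)$.
\item The solution sets of $p(x,c)=q(x,c)$ and of $p(x,d)=q(x,d)$ are equal or disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
We have $p(a,d)=m(p(a,c),p(b,c),p(b,d))$, which gives (1). The same formula holds for $q$. Hence, if $b$ solves both equations in (2) and $a$ solves the first, then $a$ solves the second.
\end{proof}

Property (1) is the \emph{term condition}, and the algebras that satisfy it are called \emph{abelian}.

For a finite algebra $C$, consider the subalgebras
\[
U=\{(x,y,y)\mid x,y\in C\},\qquad V=\{(y,y,x)\mid x,y\in C\}
\]
of $C^3$, and let $\pi_1,\pi_2,\pi_3$ be the projections. For an algebra $D$ and $u\in\Hom(U,D)$, put
\[
S_D(u)=\{\varphi|_V \mid \varphi\in\Hom(C^3,D),\ \varphi|_U=u\}.
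\]

\begin{lem}\label{overlap}
Let $u=\pi_1|_U$ and $u'=\pi_2|_U=\pi_3|_U$. If $C$ has no Mal'cev homomorphism, then $\emptyset\ne S_C(u)\cap S_C(u')\ne S_C(u')$.
\end{lem}
\begin{proof}
Both sets contain $\pi_1|_V=\pi_2|_V$, and $S_C(u')$ contains $\pi_3|_V$. A homomorphism witnessing $\pi_3|_V\in S_C(u)$ would be a Mal'cev homomorphism.
\end{proof}

\begin{lem}\label{subdirect}
If $A$ has fewer than $\cont$ countable subdirect powers, then $A$ has a Mal'cev homomorphism and $\Q$ has fewer than $\cont$ countable members.
\end{lem}
\begin{proof}
Suppose that $A$ has no Mal'cev homomorphism, and take $C=A$ above. Let $\mathcal P(D)$ consist of the non-empty sets $S_D(u)\cap S_D(u')$ with $u,u'\in\Hom(U,D)$, ordered by inclusion. By Lemma~\ref{overlap}, the finite poset $\mathcal P(A)$ has a covering pair.

Let $\Omega$ be the Stone space of a non-trivial countable Boolean algebra, and let $D$ be the algebra of locally constant maps $\Omega\to A$. This is a countable subdirect power of $A$. A homomorphism from a finite algebra $E$ to $D$ is the same as a locally constant map $\Omega\to\Hom(E,A)$. In these terms, $S_D(u)$ consists of the locally constant $v$ with $v(t)\in S_A(u(t))$ for all $t\in\Omega$. It follows that $\mathcal P(D)$ is isomorphic to the poset of locally constant maps $\Omega\to\mathcal P(A)$, ordered pointwise. The covering pair therefore gives an interval of $\mathcal P(D)$ isomorphic to our Boolean algebra. There are $\cont$ countable Boolean algebras, and each $\mathcal P(D)$ has countably many intervals. So there are $\cont$ algebras $D$, a contradiction.

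Thus $A$ has a Mal'cev homomorphism $m$. Let $B\in\Q$ be countable and non-trivial, and put $B'=B\amalg T_{2|A|}$. A homomorphism $B'\to A$ is a triple $(\psi,a,b)$ with $\psi\in\Hom(B,A)$ and $a,b\in A^{|A|}$. Let $e$ list the elements of $A$. Comparing values on generators, we get
\[
(\psi,a,b)=m\bigl((\psi,a,e),(\psi,e,e),(\psi,e,b)\bigr),
\]
and the three homomorphisms on the right are surjective. Hence the surjective homomorphisms to $A$ separate the points of $B'$, and $B'$ is a countable subdirect power. Now $B$ is the quotient of $B'$ by the congruence generated by the pairs $(x_i,b_0)$, for any fixed $b_0\in B$. Since a countable algebra has countably many finitely generated congruences, the second assertion follows.
\end{proof}

\begin{df}
We call $\Q$ \emph{uniform} if, for all finite $R,B,C\in\Q$ and every homomorphism $R\to B$, the non-empty fibres of the induced map $\Hom(B,C)\to\Hom(R,C)$ have equal size.

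For finite $F$, we call $\Q$ \emph{uniform over $F$} if the same is true of $\Hom_F(B,C)\to\Hom_F(R,C)$ whenever $R\to B$ is an $F$-homomorphism of finite split $F$-algebras and $C$ is a finite $F$-algebra.
\end{df}

Clearly, if $\Q$ is uniform, then it is uniform over every finite $F$.

\begin{lem}\label{uniform}
Let $F\in\Q$ be finite.
\begin{enumerate}
\item If $\Q$ has polynomial growth, then it is uniform.
\item If $\Q$ has finite type over $F$, then it is uniform over $F$.
\item If $\Q$ is uniform over $F$, then every finite split $F$-algebra has a Mal'cev homomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that the non-empty fibres have sizes $a_1,\dots,a_l$, not all equal. Let $B_n$ be the free product over $R$ of $n$ copies of $B$. Then $|\Hom(B_n,C)|=s_n:=a_1^n+\dots+a_l^n$. By Lemma~\ref{polya}, there are $n_1,n_2,\dots$ such that each $s_{n_i}$ has a prime divisor that divides no earlier one.

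Fix $r$. For $1\le m_1,\dots,m_r\le t$, form the coproduct with $m_i$ copies of $B_{n_i}$ for each $i\le r$. It has $\prod s_{n_i}^{m_i}$ homomorphisms to $C$, and these numbers are distinct. We obtain $t^r$ algebras with $O(t)$ generators. As $r$ is arbitrary, the growth is not polynomial.

(2) Now the $B_n$ are split $F$-algebras, and the power sums of the fibre sizes are the numbers $|\Hom_F(B_n,C)|$. These are products of the finitely many numbers $|\Hom_F(P_i,C)|$, with the $P_i$ as in Definition~\ref{d:frt}. So Lemma~\ref{polya} applies.

(3) Let $C$ be a finite split $F$-algebra. Using the diagonal, we have $F$-homomorphisms of split $F$-algebras
\[
U\amalg_F U\longrightarrow U\amalg_F U\amalg_F V\longrightarrow D:=C^3\amalg_V C^3,
\]
where the two copies of $U$ go to different copies of $C^3$. The non-empty fibres of $\Hom_F(D,C)$ over pairs $(u,u')$ have a common size $a$, and those over triples $(u,u',v)$ have a common size $b$. The fibre over $(u,u',v)$ is non-empty exactly when $v\in S_C(u)\cap S_C(u')$. So, for $F$-homomorphisms $u$ and $u'$, every non-empty set $S_C(u)\cap S_C(u')$ has size $a/b$. This includes the case $u=u'$, and Lemma~\ref{overlap} gives the result.
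\end{proof}

\begin{cor}\label{sparsemalcev}
If $\Q$ is sparse, then $A$ has a Mal'cev homomorphism.
\end{cor}
\begin{proof}
Use Lemma~\ref{subdirect}, or parts (1) and (3) of Lemma~\ref{uniform} with $F=A$.
\end{proof}

\section{Irreducible free factors}\label{s:irr}

In this section we assume that $A$ has a Mal'cev homomorphism. We shall show that a sparse $\Q$ has finite type over every finite $F$. To bound the cores later, we need this in a form that also covers certain $F$-algebras that are not split.

Let $F$ be a finite subalgebra of $G\in\Q$, and put $Z=\Hom(F,A)$ and $W=\Hom(G,A)$. A \emph{$G$-polynomial} is an expression $p(x)=t(x,g)$, where $t$ is a term, $x$ is an $n$-tuple of variables and $g$ is a tuple from $G$. For $w\in W$ it defines the function $p^w=t(\,\cdot\,,w(g))\colon A^n\to A$.

\begin{df}\label{d:full}
We say that $F$ is \emph{full} in $G$ if the following hold.
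\begin{enumerate}
\item[(a)] The restriction map $W\to Z$ is onto.
\item[(b)] If $p$ is a $G$-polynomial such that $p^w$ depends only on $w|_F$, then some $F$-polynomial $p_0$ satisfies $p^w=p_0^w$ for all $w\in W$.
\item[(c)] If $p,q$ are $G$-polynomials such that the solution set of $p^w=q^w$ is always non-empty and depends only on $w|_F$, then there are $F$-polynomials $p_0,q_0$ such that $p_0^w=q_0^w$ has the same solution set for all $w\in W$.
\end{enumerate}
\end{df}

Every finite $F$ is full in itself. For the rest of the section $F$ is full in $G$, and $\K=\K(F,G)$ is the class of finite $F$-algebras $B$ with $\Hom_F(B,G)\neq\emptyset$. Thus $\K(F,F)$ is the class of finite split $F$-algebras.

We work with solution sets. A \emph{family} is a system $X=(X_z)_{z\in Z}$, where $X_z\subseteq A^n$ is the solution set at $z$ of a fixed set of equations between $F$-polynomials. Let $B$ be the $F$-algebra presented in $\Q$ by $n$ generators and these equations. Then $X_z$ is the set of homomorphisms $B\to A$ that extend $z$. Since homomorphisms to $A$ separate points, $B$ is the algebra of the functions $(z,x)\mapsto p^z(x)$, $x\in X_z$, given by $F$-polynomials $p$. Every finite $F$-algebra arises in this way. The free product over $F$ corresponds to the product $X\times X'=(X_z\times X'_z)_{z\in Z}$.

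Write $X_w$ for $X_{w|_F}$. A \emph{$G$-map} $X\to X'$ is a tuple of $G$-polynomials that maps $X_w$ into $X'_w$ for every $w\in W$. It is an \emph{$F$-map} if it consists of $F$-polynomials. Families related by mutually inverse $F$-maps have isomorphic $F$-algebras. The algebra of $X$ lies in $\K$ exactly when $X$ has a \emph{$G$-point}, that is, a tuple $o\in G^n$ with $w(o)\in X_w$ for all $w$.

From now on we omit $w$ from the notation. Identities, injectivity and similar statements are understood to hold for every $w\in W$. For a family in $A^n$, let $\nu\geq1$ be such that the $\nu$-th power of every self-map of $A^n$ is idempotent. The term condition and (b) give the following rule.
\begin{enumerate}
\item[$(*)$] If all $X_w$ are non-empty, and the values of a $G$-map on $X_w$ depend only on $w|_F$, then this $G$-map can be replaced by an $F$-map.
\end{enumerate}

The \emph{weight} of $B$ is $\|B\|=|\Hom(B,A)|=\sum_z|X_z|$. There are finitely many $F$-algebras of each weight, since $B$ embeds in $A^{\|B\|}$. We call $B\in\K$ \emph{irreducible} if $\|B\|>\|F\|$ and $B$ is not the free product over $F$ of two members of $\K$ of smaller weight.

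\begin{lem}\label{splitting}
Let $X$ be the family of an irreducible $B\in\K$, and let $h\colon X\times X\to X$ be a $G$-map with
\[
h(x,x)=x,\qquad h(h(x,y),y')=h(x,y')=h(x,h(y,y')).
\]
Then $h$ is one of the two projections.
\end{lem}
\begin{proof}
Since $h(x,x)=x$ on $X$, the term condition shows that $h^w$ depends only on $w|_F$. So we may take $h$ to be an $F$-map. On all of $A^n$, define
\[
h_1(x,y)=h(\,\cdot\,,y)^\nu(x),\qquad h_2(x,y)=h(x,\,\cdot\,)^\nu(y).
\]
Both agree with $h$ on $X\times X$. By the choice of $\nu$ and the term condition, the identities
\begin{equation}\label{e:absorb}
h_1(h_1(x,y),y')=h_1(x,y'),\qquad h_2(x',h_2(x,y))=h_2(x',y)
\end{equation}
hold on all of $A^n$.

Fix any tuple $c\in F^n$ and a $G$-point $o$ of $X$. Put $Y=h_1(X,c)$ and $Y'=h_2(c,X)$. By \eqref{e:absorb},
\[
u\in Y\iff h_1(u,c)=u\ \text{ and }\ h_1(u,o)\in X.
\]
Let $p=q$ be one of the equations defining $X$. The equation $p(h_1(u,o))=q(h_1(u,o))$ is satisfied by every $u\in X_w$. By Lemma~\ref{tc}(2), its solution set depends only on $w|_F$, so by (c) it can be replaced by an equation over $F$. Hence $Y$ is a family, and so is $Y'$ by symmetry. They have the $G$-points $h_1(o,c)$ and $h_2(c,o)$, so their algebras $B_1$ and $B_2$ lie in $\K$.

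Define an $F$-map $f\colon X\to Y\times Y'$ and a $G$-map $g\colon Y\times Y'\to X$ by
\[
f(x)=(h_1(x,c),h_2(c,x)),\qquad g(u,v)=h(h_1(u,o),h_2(o,v)).
\]
For $x,y\in X$, the identities \eqref{e:absorb} give
\begin{align*}
g(h_1(x,c),h_2(c,y))&=h(h(x,o),h(o,y))=h(x,y),\\
f(h(x,y))&=(h_1(x,c),h_2(c,y)).
\end{align*}
So $f$ and $g$ are mutually inverse, and by $(*)$ we can take $g$ to be an $F$-map. Therefore $B\cong B_1\amalg_F B_2$.

As $B$ is irreducible, either all the $Y_z$ or all the $Y'_z$ are singletons. Then $h$ is independent of one of its variables, and $h(x,x)=x$ makes it a projection.
\end{proof}

The next lemma is our substitute for Fitting's lemma. By the term condition, whether a $G$-map is injective in one variable does not depend on the values of the other variables.

\begin{lem}\label{fitting}
Let $X$ be the family of an irreducible member of $\K$, and let $d\colon X^r\to X$ be a $G$-map with $d(x,\dots,x)=x$.
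\begin{enumerate}
\item If $r=2$, then either $d$ is injective in the first variable, or $d(\,\cdot\,,y)^\nu(x)=y$ for all $x,y\in X$.
\item For every $r\ge1$, the map $d$ is injective in some variable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $e(x,y)=d(\,\cdot\,,y)^\nu(x)$ and $h(x,y)=e(x,\,\cdot\,)^\nu(y)$. Then $e(x,x)=h(x,x)=x$ on $X$. As in \eqref{e:absorb}, we have
\[
e(e(x,y),y')=e(x,y'),\qquad h(x,h(y,y'))=h(x,y').
\]
Since $h(x,y)$ has the form $e(x,y'')$, the first identity gives
\begin{equation}\label{e:same}
e(h(x,y),\,\cdot\,)=e(x,\,\cdot\,),
\end{equation}
and hence $h(h(x,y),y')=h(x,y')$. By Lemma~\ref{splitting}, $h$ is a projection.

Suppose that $h(x,y)=x$. If $d(x,y)=d(x',y)$, then $d(x,\,\cdot\,)=d(x',\,\cdot\,)$, so $e(x,\,\cdot\,)=e(x',\,\cdot\,)$ and $x=h(x,y)=h(x',y)=x'$. Suppose instead that $h(x,y)=y$. Then \eqref{e:same} gives $e(x,y)=e(y,y)=y$.

(2) First observe that in the second case of (1), $d$ is injective in its second variable. Indeed, $d(x,y)=d(x,y')$ implies $d(\,\cdot\,,y)=d(\,\cdot\,,y')$, and so $y=e(x,y)=e(x,y')=y'$.

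We now use induction on $r$, the case $r=1$ being trivial. Let $r\ge2$, and suppose that $d$ is not injective in its first variable. Let $o$ be a $G$-point of $X$. By the observation, applied to $d(x,y,\dots,y)$, the map $\sigma(y)=d(o,y,\dots,y)$ is a permutation of $X$. So $\sigma^\nu$ is the identity on $X$, and the induction hypothesis applies to $\sigma^{\nu-1}(d(o,y_2,\dots,y_r))$. This map is injective in some $y_j$, and hence so is $d$.
\end{proof}

\begin{lem}\label{exchange}
Let $P$ and $P_i$ $(i\in I)$ be irreducible members of $\K$, where $I$ may be infinite. Suppose that there is an isomorphism of $G$-algebras
\[
(P\amalg_F G)\amalg_G C'\ \cong\ \Bigl(\coprod\nolimits_F P_i\Bigr)\amalg_F G
\]
for some $G$-algebra $C'$. Then $\|P\|=\|P_j\|$ for some $j\in I$.
\end{lem}
\begin{proof}
Call the displayed algebra $C$, and let $X$ and $X_i$ be the families of $P$ and $P_i$. The set of extensions of $w\in W$ to $C$ has the two descriptions
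\[
X_w\times X'_w=\prod_{i\in I}X_{i,w},
\]
where $X'_w$ is the set of extensions of $w$ to $C'$. Since the $P_i$ lie in $\K$, there is a $G$-homomorphism $C\to G$. It gives a base point, written $(o,o')=(o_i)_{i\in I}$ in the two descriptions. Each generator in one decomposition of $C$ is a $G$-polynomial in finitely many generators of the other. Consequently, all the maps between families defined below are $G$-maps.

Let $\alpha_i(x)$ be the $i$-th coordinate of $(x,o')$, and let $\beta\colon\prod X_i\to X$ be the projection. It depends on finitely many coordinates, say $1,\dots,r$. Here $r\ge1$, because $\beta$ is onto and some $X_w$ has at least two points. The map
\[
d(x_1,\dots,x_r)=\beta(\alpha_1x_1,\dots,\alpha_rx_r)
\]
satisfies $d(x,\dots,x)=x$. By Lemma~\ref{fitting}(2), it is injective in some $x_j$.

For $y\in X_j$, let $\iota(y)$ be the base point with $o_j$ replaced by $y$, and put $\beta_j=\beta\iota$. Setting $x_i=o$ for $i\ne j$, we see that $\beta_j\alpha_j$ is a permutation of $X$. In particular, $\alpha_j$ is injective.

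For $y,y'\in X_j$, take the point whose $X$-component is that of $\iota(y)$ and whose $X'$-component is that of $\iota(y')$. Let $d'(y,y')$ be its $j$-th coordinate. Then
\[
d'(y,y)=y,\qquad d'(y,o_j)=\alpha_j\beta_j(y).
\]
For every $k$, the map $(\alpha_j\beta_j)^k\alpha_j=\alpha_j(\beta_j\alpha_j)^k$ is injective. So, at a $w$ with $|X_w|\ge2$, no power of $\alpha_j\beta_j$ is constant. By Lemma~\ref{fitting}(1), $d'$ is injective in its first variable, and hence $\beta_j$ is injective. Thus $|X_w|=|X_{j,w}|$ for all $w$, and (a) gives $\|P\|=\|P_j\|$.
\end{proof}

\begin{thm}\label{finitetype}
If $\Q$ is sparse and $F$ is full in $G$, then $\K(F,G)$ has finite type. In particular, a sparse $\Q$ has finite type over each of its finite members.
\end{thm}
\begin{proof}
By induction on the weight, every member of $\K$ is a finite free product of irreducible members and members of weight $\|F\|$. So, if the theorem fails, there are irreducible $P_1,P_2,\dots$ of distinct weights. We show that this contradicts both alternatives in the definition of sparseness.

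By Lemma~\ref{exchange}, the free products over $F$ of the subsets of $\{P_1,P_2,\dots\}$ are pairwise non-isomorphic countable $F$-algebras. A countable algebra can be made into an $F$-algebra in only countably many ways. Hence $\Q$ has $\cont$ countable members.

Suppose now that $\Q$ has polynomial growth, so that it is uniform by Lemma~\ref{uniform}. Fix $r$. For a tuple $m=(m_1,\dots,m_r)$ of non-negative integers, let $C_m$ be the free product over $F$ with $m_i$ copies of $P_i$. We claim that if $m$ and $m'$ have positive entries and $C_m\cong C_{m'}$ as algebras, then $m=m'$.

Choose a finite subalgebra $E$ of $G$ that contains $F$ and an $F$-homomorphic image of each of $P_1,\dots,P_r$. Let $D$ be any finite $E$-algebra. Then $a_i=|\Hom_F(P_i,D)|$ is positive. So is the number $s$ of homomorphisms $F\to D$ that extend to each of $P_1,\dots,P_r$. By uniformity,
\[
s\prod a_i^{m_i}=|\Hom(C_m,D)|=|\Hom(C_{m'},D)|=s\prod a_i^{m'_i}.
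\]
Subtract the coordinatewise minimum of $m$ and $m'$ from each of them, obtaining $k$ and $k'$ with disjoint supports. Then $\prod a_i^{k_i}=\prod a_i^{k'_i}$ for every $D$. By Lemma~\ref{lovasz}, $C_k\amalg_F E\cong C_{k'}\amalg_F E$ over $E$, and therefore $C_k\amalg_F G\cong C_{k'}\amalg_F G$ over $G$. Lemma~\ref{exchange} now forces $k=k'=0$, which proves the claim.

The $C_m$ with $1\le m_i\le t$ are thus $t^r$ different algebras with $O(t)$ generators. As $r$ is arbitrary, this is a contradiction.
\end{proof}

\section{The structure of split algebras}\label{s:split}

Throughout this section $F$ is finite, $\Q$ has finite type over $F$, and $P_1,\dots,P_s$ are split $F$-algebras as in Definition~\ref{d:frt}. We extend the decomposition from finite to countable split algebras. By Lemma~\ref{uniform}, $\Q$ is uniform over $F$, and every finite split $F$-algebra has a Mal'cev homomorphism.

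\begin{lem}\label{retractsplits}
Let $B$ be a finite split $F$-algebra, and let $R$ be a retract of $B$ containing $F$. Then $B\cong R\amalg_F K$ over $R$, for some finite split $F$-algebra $K$.
\end{lem}
\begin{proof}
Let $\eps\colon R\to F$ be a retraction, and form $K=B\amalg_R F$ along $\eps$. Since $B$ retracts onto $R$, the $F$-algebra $K$ is split.

Let $C$ be a finite $R$-algebra, given by $u\colon R\to C$, and consider the restriction map $\Hom_F(B,C)\to\Hom_F(R,C)$. It is onto, as $R$ is a retract. Its fibre over $u$ is $\Hom_R(B,C)$. Its fibre over $u\eps$ is $\Hom_F(K,C)=\Hom_R(R\amalg_F K,C)$. These fibres have equal size, and Lemma~\ref{lovasz} applies.
\end{proof}

\begin{lem}\label{boundedretracts}
For every $k$ there is a number $N(F,k)$ with the following property. In a countable split $F$-algebra, any $k$ elements lie in a retract that contains $F$ and has at most $N(F,k)$ elements.
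\end{lem}
\begin{proof}
Let $C=C_1\amalg_F C_2$, where $C_1$ and $C_2$ are finite and split. Retractions of the factors onto $F$ combine to give $\eps\colon C\to F$. Let $e_i\colon C\to C_i$ be the identity on $C_i$ and $\eps$ on the other factor. If $m$ is a Mal'cev homomorphism of $C$, then the endomorphism $c\mapsto m(e_1c,\eps c,e_2c)$ fixes both factors, and so is the identity. Hence $C$ is a retract, over $F$, of $C_1\times F\times C_2$. By induction, every finite split $F$-algebra is a retract over $F$ of a direct product of copies of $P_0:=F,P_1,\dots,P_s$.

For a finite split $F$-algebra $B$ and $b\in B^k$, define the \emph{colour} of $(B,b)$ to be the list of the sets
\[
\{\varphi(b)\mid\varphi\in\Hom_F(B,P_i)\}\qquad(0\le i\le s).
\]
If $(B,b)$ and $(B',b')$ have the same colour, then some $F$-homomorphism $B\to B'$ sends $b$ to $b'$. To see this, represent $B'$ as a retract of a product of copies of the $P_i$, choose a suitable homomorphism from $B$ to each factor, and compose with the retraction. There are finitely many colours. Choose a pair of each colour, and let $N(F,k)$ bound the sizes of the chosen algebras.

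Now let $B$ be countable and split, and let $b\in B^k$. Write $B$ as the union of a chain of finite subalgebras $B_n$ that contain $F$ and $b$. Passing to a subsequence, we may assume that all $(B_n,b)$ have the colour of one chosen pair $(D,d)$. There is an $F$-homomorphism $(D,d)\to(B,b)$, and by compactness there is one $(B,b)\to(D,d)$. Their composite is an endomorphism of $B$ that fixes $F$ and $b$ and has at most $N(F,k)$ values. An idempotent power of it is the required retraction.
\end{proof}

\begin{thm}\label{splitstructure}
Every countable split $F$-algebra is a free product over $F$ of copies of $P_1,\dots,P_s$.
\end{thm}
\begin{proof}
By Lemma~\ref{boundedretracts}, the algebra is the union of a chain $F=R_0\subseteq R_1\subseteq\cdots$ of finite retracts. Each $R_n$ is a retract of $R_{n+1}$. By Lemma~\ref{retractsplits}, $R_{n+1}\cong R_n\amalg_F K_n$ over $R_n$, with $K_n$ finite and split. The union is therefore $\coprod_F K_n$, and each $K_n$ is a free product of copies of the $P_i$.
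\end{proof}

\section{The structure of all countable members of $\ISP(A)$}\label{s:all}

It remains to show that a sparse $\Q$ has finitely many cores. The first step supplies the full subalgebras to which Theorem~\ref{finitetype} will be applied.

\begin{lem}\label{existsfull}
Let $\Q$ be sparse, and let $H\in\Q$ be non-trivial. Then $H$ has a finite subalgebra $K$ such that the first factor $K$ is full in $G=K\amalg H$.
\end{lem}
\begin{proof}
We begin by bounding the number of variables that matter in an equation. By Theorem~\ref{finitetype}, $\Q$ has finite type over $T_1$. Put $k=N(T_1,2)$. Let $p(x,y)$ and $q(x,y)$ be terms, where $x=(x_1,\dots,x_n)$, $n\ge1$, and $y$ is any tuple. The algebra $T_n$ is split over $T_1$. By Lemma~\ref{boundedretracts}, it has a retraction $\rho$ with at most $k$ values that fixes
\[
x_1,\qquad p(x,x_1,\dots,x_1),\qquad q(x,x_1,\dots,x_1).
\]
Thus $p(\rho x,x_1,\dots,x_1)=p(x,x_1,\dots,x_1)$ holds in $A$, and similarly for $q$. By the term condition, $A$ satisfies
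\begin{equation}\label{e:arity}
p(x,y)=p(\rho x_1,\dots,\rho x_n,y),\qquad q(x,y)=q(\rho x_1,\dots,\rho x_n,y).
\end{equation}
Among the term operations $\rho x_i$, at most $k$ are distinct.

Call a function $A^n\to A$ \emph{$H$-definable} if there is an $H$-polynomial $p$ such that the function equals $p^\varphi$ for all $\varphi\in\Hom(H,A)$. Call a subset of $A^n$ \emph{$H$-definable} if there are $H$-polynomials $p,q$ such that it is the solution set of $p^\varphi=q^\varphi$ for all $\varphi$. Identifying variables preserves these properties. Hence, by \eqref{e:arity}, every $H$-definable function or set is obtained by substituting term operations into an $H$-definable one of arity $k$.

There are finitely many functions and sets of arity $k$. Choose definitions for the $H$-definable ones, and let the tuple $h$ list the parameters used. By compactness, there is a finite subalgebra $K$ of $H$ containing $h$ such that every homomorphism $K\to A$ agrees on $h$ with a homomorphism $H\to A$. The chosen definitions are then valid for all homomorphisms $K\to A$. So every $H$-definable function or set, of any arity, is $K$-definable.

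We check Definition~\ref{d:full}. A homomorphism $G\to A$ is a pair $(z,\varphi)\in\Hom(K,A)\times\Hom(H,A)$, and both sets are non-empty. This gives (a), and shows that $K$ embeds in $G$. A $G$-polynomial can be written $t(x,a,b)$, with $a$ a tuple from the first factor and $b$ a tuple from the second.

Suppose that the function it defines at $(z,\varphi)$ does not depend on $\varphi$. By the term condition, the function $(x,u)\mapsto t(x,u,\varphi(b))$ does not depend on $\varphi$ either. It is therefore $H$-definable, and so $K$-definable. Substituting $a$ for $u$ in its definition over $K$ proves (b).

Finally, suppose that the equation $t(x,a,b)=t'(x,a,b)$ is as in (c). The sets
\[
\{(x,u)\mid t(x,u,\varphi(b))=t'(x,u,\varphi(b))\},\qquad\varphi\in\Hom(H,A),
\]
have a common point, so they coincide by Lemma~\ref{tc}(2). This set is thus $H$-definable, and so $K$-definable. Substituting $a$ for $u$ proves (c).
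\end{proof}

\begin{cor}\label{dominate}
Let $\Q$ be sparse. Every $H\in\Q$ has a finite subalgebra $H_0$ to which all finite subalgebras of $H$ map homomorphically.
\end{cor}
\begin{proof}
We may assume that $H$ is non-trivial. Take $K$ and $G$ from Lemma~\ref{existsfull}. By Theorem~\ref{finitetype}, $\K(K,G)$ has finite type, witnessed by $P_1,\dots,P_s$, say. Each $P_i$ has a $K$-homomorphism to $G$, and hence one to $H$, through the natural map $K\amalg H\to H$. Let $H_0$ be generated by $K$ and the images of these $s$ homomorphisms.

If $B$ is a finite subalgebra of $H$, then $K\amalg B\in\K(K,G)$. It is a free product over $K$ of copies of the $P_i$, so it maps to $H_0$. Hence so does $B$.
\end{proof}

\begin{lem}\label{cores}
If $\Q$ is sparse, then it contains only finitely many cores.
\end{lem}
\begin{proof}
For $u,v\in B\in\Q$, let $B/(u=v)$ be the largest quotient of $B$ in $\Q$ that identifies $u$ and $v$. Define a digraph on the isomorphism types of cores as follows. There is an arrow from $F$ to $F'$ if, for some finite $B$ with core $F$ and some $u,v\in B$, the core of $B/(u=v)$ is $F'$. In that case there is a homomorphism $F\to F'$.

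Only finitely many arrows leave $F$. Indeed, by Theorem~\ref{finitetype} and Lemma~\ref{boundedretracts}, $u$ and $v$ lie in a retract $R$ of $B$ with $|R|\le N(F,2)$. Then $R/(u=v)$ is a retract of $B/(u=v)$, so $|F'|\le N(F,2)$. Moreover, every core can be reached from the core of $T_1$. This is because all the $T_n$ have the same core, and every finite member of $\Q$ is obtained from some $T_n$ by finitely many identifications.

Suppose that there are infinitely many cores. By K\"onig's lemma there is a sequence of homomorphisms $F_0\to F_1\to\cdots$ between pairwise non-isomorphic cores. Let $H$ be its direct limit, and take $H_0$ from Corollary~\ref{dominate}. Every $F_i$ maps to $H_0$. On the other hand, $H_0$ lies in the image of some $F_i$ in $H$. For large $j$, this image is isomorphic to the image of $F_i$ in $F_j$. We obtain homomorphisms $F_{j+1}\to H_0\to F_j\to F_{j+1}$. Hence $F_j\cong F_{j+1}$, a contradiction.
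\end{proof}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $A$ be a finite algebra and let $\Q=\ISP(A)$. The following are equivalent:
\begin{enumerate}
\item $A$ has fewer than $\cont$ countable subdirect powers;
\item $\Q$ has only countably many countable members;
\item $\Q$ has polynomial growth;
\item $\Q$ has finite representation type;
\item there is $N$ such that every countable member of $\Q$ has a retract $F$ with $|F|\le N$ and is a free product over $F$ of split $F$-algebras with at most $N$ elements.
\end{enumerate}
If these conditions hold, then $A$ is of countable type. Otherwise $A$ has exactly $\cont$ countable subdirect powers.
\end{thm}
\begin{proof}
If (3) holds, then $\Q$ is sparse, and by Lemma~\ref{subdirect} the same is true if (1) holds. In both cases Theorem~\ref{finitetype} and Lemma~\ref{cores} give (4).

Assume (4), and write a countable $H\in\Q$ as the union of a chain of finite subalgebras. Infinitely many of them have the same core $F$. So there is a homomorphism $F\to H$, and by compactness there is one $H\to F$. Their composite is an automorphism of $F$, so $H$ is a split $F$-algebra. As there are finitely many cores, Theorem~\ref{splitstructure} gives (5).

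Assume (5). There are finitely many choices for $F$ and for the isomorphism types of the factors. After factors equal to $F$ are discarded, each type occurs a countable number of times. This gives (2), and clearly (2) implies (1).

It remains to derive (3) from (4). Let $B\in\Q$ have $n$ generators and core $F$. Write $B$ as a free product over $F$ of $r$ algebras from the finite list for $F$, none equal to $F$. Let $P$ be such a factor, with a retraction $\eps$ onto $F$. Every homomorphism $F\to A$ extends to $P$. Since $\eps$ is not the identity, there is $\varphi\colon P\to A$ with $\varphi\ne\varphi\eps$, and then $\varphi|_F$ has at least two extensions. Therefore, if $r>0$, some homomorphism $F\to A$ has at least $2^{r/\|F\|}$ extensions to $B$. But $|\Hom(B,A)|\le|A|^n$, so $r=O(n)$. The algebra $B$ is determined by $F$ and a bounded number of multiplicities, each at most $r$. This proves (3).

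For the last assertion, note that every countable member of $\Q$ embeds in a countable power of $A$. So there are at most $\cont$ of them.
\end{proof}

\section{Semigroups and modules}\label{s:app}

In a given class of algebras, the following consequence of Theorem~\ref{main} is often enough to make the classification explicit.

\begin{cor}\label{test}
Let $A$ be of countable type. Then $A$ is abelian, and the non-empty fibres of any term operation of a finite member of $\ISP(A)$ have equal size.
\end{cor}
\begin{proof}
The first statement follows from Lemmas~\ref{subdirect} and~\ref{tc}. By Theorem~\ref{main} and Lemma~\ref{uniform}(1), $\Q$ is uniform. Apply this to the homomorphism $T_1\to T_n$ that sends $x_1$ to the given term.
\end{proof}

\begin{thm}\label{semigroups}
A finite semigroup is of countable type if and only if it is a null semigroup, or the direct product of a rectangular band and an abelian group. Every other finite semigroup has $\cont$ countable subdirect powers.
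\end{thm}
\begin{proof}
Let $S$ be of countable type, with minimal ideal $K$. For an idempotent $e$ we have $e(ey)=ey$. So the term condition gives
\[
xey=xy\qquad\text{for all } x,y\in S.
\]
Taking $e\in K$, we see that all products lie in $K$. The same identity shows that a product of idempotents is idempotent. Hence the normalized sandwich matrix of the completely simple semigroup $K$ is trivial (see \cite{Ho}). That is, $K\cong L\times\Gamma\times R$, where $L$ is a left zero semigroup, $R$ is a right zero semigroup and $\Gamma$ is a group. In $\Gamma$ we have $g\cdot1\cdot1=1\cdot1\cdot g$. Changing the middle argument by the term condition, we find that $\Gamma$ is abelian.

If $|K|=1$, then $S$ is null. Suppose that $|K|>1$ and that there is $s\in S\setminus K$. Then $(K\times K)\cup\{(s,s)\}$ is a subsemigroup of $S\times S$. The term operation $x\mapsto x^{|\Gamma|+1}$ fixes $K\times K$ pointwise and sends $(s,s)$ into $K\times K$. It has fibres of sizes $1$ and $2$, contrary to Corollary~\ref{test}. So $S=K$.

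Conversely, a subsemigroup of a power of a null semigroup is null, and is determined by its size. A power of $L\times\Gamma\times R$ has the same form, with an abelian group of finite exponent in the middle. A subsemigroup that contains $(l,g,r)$ contains $(l,1,r)$, and
\[
(l_1,1,r_1)(l_2,g,r_2)(l_3,1,r_3)=(l_1,g,r_3).
\]
So every subsemigroup is the product of its three projections. An abelian group of finite exponent is a direct sum of cyclic groups, and hence only countably many countable semigroups arise.
\end{proof}

For modules, the only core is $0$, and free products over it are direct sums. Theorem~\ref{main} then takes a familiar form.

\begin{cor}
A finite module $M$ is of countable type if and only if only finitely many finite indecomposable modules embed in powers of $M$.
\end{cor}

Ru\v{s}kuc and de Witt \cite{RW} ask whether abelian and of countable type are equivalent properties in congruence permutable varieties. They are not. Let $M$ be the regular module of the Klein four-group over the field with two elements. Every finite module for this group algebra embeds in a power of $M$, and there are infinitely many indecomposable ones, since the group is a non-cyclic $2$-group \cite{Hi}. So $M$ is abelian and is not of countable type.

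Our last example shows that Theorem~\ref{main} covers algebras that lie outside the structure theorems for varieties.

\begin{ex}\label{example}
Let $A=\mathbb Z_2\times\mathbb Z_2$, with the operations
\[
x\cdot y=(x_1,y_2),\qquad x\oplus y=(x_1+y_1,\,x_1+y_1).
\]
The subalgebras of $A^I$ are the sets $V\times S$, where $V$ is a subspace of $\mathbb Z_2^I$ and $V\subseteq S\subseteq\mathbb Z_2^I$. Such an algebra is determined by $\dim V$ and $|S\setminus V|$. So $A$ is of countable type.

Let $u,v$ be a basis of $\mathbb Z_2^2$. Identifying $(a,0)$ with $(a,v)$, for each $a\in\mathbb Z_2^2$, gives a congruence $\theta$ of $A^2=\mathbb Z_2^2\times\mathbb Z_2^2$. Consider the polynomial $p(x,y)=(0,0)\cdot(x\oplus y)=(0,x_1+y_1)$. Its values at $x=(0,0)$ and $x=(v,0)$ are $\theta$-related when $y=(0,0)$, but not when $y=(u,0)$. Thus $A^2/\theta$ is not abelian. By Corollary~\ref{test} and Theorem~\ref{main}, the variety generated by $A$ has $\cont$ countable members and does not have polynomial growth.
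\end{ex}

\section{Problems}\label{s:prob}

In the proof of Lemma~\ref{existsfull} we used that $\Q$ is generated by one finite algebra, in order to have finitely many definable functions and sets of arity $k$. We do not know whether local finiteness would be enough.

\begin{prob}
Must a locally finite quasivariety that has polynomial growth, or fewer than $\cont$ countable members, be generated by finitely many finite algebras?
\end{prob}

Condition (4) of Theorem~\ref{main} concerns only finite algebras, but the proof gives no bound for the sizes of the cores and the factors.

\begin{prob}
Is it decidable whether a finite algebra of finite signature is of countable type?
\end{prob}

Finally, the proof of Theorem~\ref{splitstructure} uses a chain of finite retracts, and so is limited to countable algebras.

\begin{prob}
If $\ISP(A)$ has finite representation type, does the decomposition in Theorem~\ref{main}(5) hold for its members of every cardinality?
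\end{prob}

\end{document}
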